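\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{exaIntro}[thmIntro]{Example}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\numberwithin{equation}{section}

\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Cpct}{\mathcal{K}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\supp}{supp}
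\DeclareMathOperator{\rank}{rank}

\title[Strict comparison for extensions]{Strict comparison for extensions and pureness of multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 19K14, 46L80, 46L85}

\begin{document}

\begin{abstract}
Let $I$ be a closed ideal in a \ca{} $A$ such that $I$ and $A/I$ have strict comparison.
We prove that $A$ has strict comparison if one of $I$ and $A/I$ has the Global Glimm Property, and we show that this hypothesis cannot be dropped.
If $I$ is pure, then $A$ is almost divisible exactly when $A/I$ is.

We also prove that a $\sigma$-unital \ca{} is pure if and only if its multiplier algebra is pure.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}

A \ca{} is \emph{pure} if its Cuntz semigroup has two properties: strict comparison and almost divisibility.
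The notion is due to Winter \cite{Win12}, and it serves as a substitute for $\calZ$-stability among algebras that are not nuclear.
Perera, Thiel and Vilalta \cite[Theorem~4.11]{PTV25} proved that an extension of two pure \ca{s} is pure.

Their argument needs both properties in both the ideal and the quotient.
It yields the weaker conditions of $1$-comparison and $1$-almost divisibility, which together imply pureness by \cite[Theorem~5.7]{APTV24}.
They asked whether strict comparison and almost divisibility pass to extensions separately \cite[Questions~4.13 and~4.14]{PTV25}.
Fan \cite{Fan26} has since given another proof of their theorem, with the same loss in comparison.
In the opposite direction, strict comparison passes to ideals and quotients \cite[Proposition~2.3]{HRW07}.

Our main result shows that nothing is lost if just one of the two algebras has the Global Glimm Property, a qualitative divisibility condition that is much weaker than almost divisibility.

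\begin{thmIntro}[\ref{prp:CompExt}]
\label{thmA}
Let $I$ be a closed ideal in a \ca{} $A$, and assume that $I$ or $A/I$ has the Global Glimm Property.
Then $A$ has strict comparison if and only if $I$ and $A/I$ do.
\end{thmIntro}

Thiel \cite{Thi26} recently showed that an exact \ca{} with strict comparison and the Global Glimm Property is pure.
For exact algebras, Theorem~\ref{thmA} thus says that it suffices for one side of the extension to be pure.
When that side is the ideal, divisibility lifts as well.

\begin{thmIntro}[See \ref{prp:CompExt}, \ref{prp:DivExt}]
\label{thmB}
Let $I$ be a pure, closed ideal in a \ca{}~$A$, and let $n\in\NN$.
\begin{enumerate}
\item $A$ has strict comparison if and only if $A/I$ does.
\item $A$ is $n$-almost divisible if and only if $A/I$ is.
\end{enumerate}
\end{thmIntro}

Taking both statements together, with $n=0$, recovers the theorem of \cite{PTV25} without using \cite[Theorem~5.7]{APTV24}.
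Some additional hypothesis is needed in Theorem~\ref{thmA}, because the answer to \cite[Question~4.13]{PTV25} is negative.

\begin{exaIntro}[See \ref{exa:Sphere}]
In the extension $0\to C_0(\RR^4)\to C(S^4)\to\CC\to0$, the ideal and the quotient have strict comparison, but $C(S^4)$ does not.
\end{exaIntro}

We do not settle \cite[Question~4.14]{PTV25} beyond the case of a pure ideal.

The extension theorem was applied in \cite[Proposition~4.15]{PTV25} to stable multiplier algebras of certain simple \ca{s} with finitely many extremal traces, where the corona algebra is known to be purely infinite.
We show that, for the extension $0\to A\to M(A)\to M(A)/A\to0$, the hypothesis on the quotient is automatic.

\begin{thmIntro}[\ref{prp:Mult}]
\label{thmD}
A $\sigma$-unital \ca{} $A$ is pure if and only if $M(A)$ is pure.
\end{thmIntro}

Farah and Szab\'o \cite{FS24} proved the corresponding statement for separable $\calZ$-stability.
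Together with the $\calZ$-stability of separable, nuclear, pure \ca{s} from the preprint \cite{OAI26b}, this covers the separable, nuclear case of Theorem~\ref{thmD}.

\medskip

Theorems~\ref{thmA} and~\ref{thmB} rest on one idea.
Comparison in the ideal or in the quotient gives an inequality $x\leq y+Mu$, where $u$ is small relative to $y$, but $M$ is not controlled.
We remove the copies of $u$ one at a time.
No error accumulates, because after each step we rebuild a complement for $x$ that generates a large enough ideal.

For Theorem~\ref{thmD}, we cut multipliers into an even and an odd part.
It is known from \cite{RT17,SV26} that the difficulty in such arguments is to produce orthogonal full elements.
For this we adapt a method from the preprint \cite{OAI26a}, where it is used to show that purely infinite \ca{s} are strongly purely infinite.

\medskip

Section~\ref{sec:Remove} develops the removal procedure, and Section~\ref{sec:Ext} applies it to extensions.
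The counterexample is in Section~\ref{sec:Sphere}.
Multiplier algebras are treated in Section~\ref{sec:Mult}.

%==========================================================================
\section{Removing small summands in the Cuntz semigroup}
\label{sec:Remove}

The goal of this section is Proposition~\ref{prp:Remove}, which allows us to discard arbitrarily many copies of a small element from an inequality.
We first collect the definitions and known results that we use.
Ideals are always closed and two-sided.

\begin{pgr}
We refer to \cite{APT18} for the Cuntz semigroup $\Cu(A)$ and its way-below relation~$\ll$.
We write $\infty x:=\sup_n nx$ and $\Her(a):=\overline{aAa}$.
The relation $x<_sy$ means that $(k+1)x\leq ky$ for some $k\in\NN$.
A \emph{functional} is a map $\Cu(A)\to[0,\infty]$ that preserves zero, sums, order and suprema of increasing sequences.
We write $\widehat{x}\leq\gamma\widehat{y}$ if $\lambda(x)\leq\gamma\lambda(y)$ for all functionals $\lambda$.
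A \ca{} $A$
\begin{itemize}
\item has \emph{$m$-comparison} if $x<_sy_0,\ldots,y_m$ implies $x\leq y_0+\ldots+y_m$ in $\Cu(A)$;
\item is \emph{$n$-almost divisible} if for all $x'\ll x$ and $k\geq1$ there is $y$ with $ky\leq x$ and $x'\leq(k+1)(n+1)y$;
\item has the \emph{Global Glimm Property} if for all $x'\ll x$ and $k\geq1$ there are $y$ and $M\in\NN$ with $ky\leq x$ and $x'\leq My$.
\end{itemize}
The last condition agrees with the usual definition by \cite[Theorem~3.6]{TV23}.
\emph{Strict comparison} and \emph{almost divisibility} are the cases $m=0$ and $n=0$.
Both $m$-comparison and $n$-almost divisibility pass to matrix algebras, hereditary subalgebras, quotients and products; see \cite[Lemma~4.9]{PTV25} and \cite[Proposition~2.3]{RT17}.
\end{pgr}

\begin{pgr}
\label{pgr:Facts}
The following hold in every \ca{} $A$.

(a) Axiom (O5), \cite[Proposition~4.6]{APT18}: if $x+z\leq y$, $x'\ll x$ and $z'\ll z$, then there is $c$ with $x'+c\leq y\leq x+c$ and $z'\ll c$.
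Consequently, if $2x\leq y$ and $x'\ll x$, then there is $c$ with $x'+c\leq y\leq2c$.

(b) If $\widehat{x}\leq\gamma\widehat{y}$ with $\gamma\in(0,1)$, then $x'<_sy$ for all $x'\ll x$; see \cite[Proposition~2.3]{APTV24}.
Hence $x\leq\infty y$, and even $x\leq y$ if both elements come from an ideal with strict comparison.

(c) We have $(r^*r-\varepsilon)_+\sim(rr^*-\varepsilon)_+$ for $r\in A$.
If $a,b\in A_+$ and $a-\varepsilon\leq b$, then $(a-\varepsilon)_+\precsim b$.
In particular, $[(a-\varepsilon)_+]$ is increasing in $a$, and
\begin{equation}
\label{eq:Sum}
[(a+b-\varepsilon)_+]\leq[(a-\varepsilon)_+]+[b].
\end{equation}
Comparing $a\oplus b$ with $r^*r$ for the row $r=(a^{1/2},b^{1/2})$, we also get
\begin{equation}
\label{eq:Orth}
[(a-\half)_+]+[(b-\half)_+]\leq[a+b]
\quad\text{whenever } \|a^{1/2}b^{1/2}\|\leq\half.
\end{equation}

(d) R{\o}rdam's lemma \cite[Proposition~2.4]{Ror92} has the following consequence.
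Let $d_1,\ldots,d_N,b\in A_+$ satisfy $\sum_i[d_i]\leq[b]$, and let $t_i=f_i(d_i)$ for continuous functions $f_i\geq0$ that vanish near~$0$.
Then there are $r_i\in\overline{bA}$ with $r_i^*r_i=t_i$ and $r_i^*r_j=0$ for $i\neq j$.
In particular, if $x'\ll x\leq[b]$, then $x'\ll[p]\leq x$ for some $p\in\Her(b)_+$.
\end{pgr}

\begin{pgr}
\label{pgr:Ideals}
Let $I$ be an ideal in a separable \ca{} $A$.
Then $\Cu(I)$ is an ideal of $\Cu(A)$ with a largest element $w$.
The map $\pi_I\colon\Cu(A)\to\Cu(A/I)$ is surjective, and $\pi_I(x)\leq\pi_I(y)$ if and only if $x\leq y+w$; see \cite{CRS10}.
In this case we write $x\leq_Iy$.

(a) The infimum $x_I:=x\wedge w$ exists for every $x$.
The map $x\mapsto x_I$ preserves sums, order and suprema of increasing sequences, and $x\leq_Iy$ implies $x\leq y+x_I$; see \cite[Theorems~2.4 and~2.5]{APRT21}.
In particular, $\widehat{x}\leq\gamma\widehat{y}$ implies $\widehat{x_I}\leq\gamma\widehat{y_I}$.

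(b) If $Nt\leq_Iy$ and $t'\ll t$, then there is $u\in\Cu(A)$ with $Nu\leq y$ and $t'\leq_Iu$; see \cite[Proposition~7.8]{TV24} and the proof of \cite[Lemma~4.6]{PTV25}.
\end{pgr}

The first lemma moves an embedding into $y+v$ off the summand $v$, and at the same time off a prescribed part $u$ of $y$.

\begin{lma}
\label{prp:Exchange}
Let $A$ be a \ca.
Assume that $x+z\leq y+v$ and $u\leq y$ in $\Cu(A)$, and let $x'\ll x$, $z'\ll z$ and $u'\ll u$.
Then there are $s,c\in\Cu(A)$ such that
\[
s+c\leq y\leq x+c,\quad x'\leq s+u+2v,\quad z'\leq c+v,\andSep u'\leq c.
\]
\end{lma}
\begin{proof}
We may assume that $A$ is stable.
Write $y=[b]$ and $v=[d]$, and set $B:=\Her(b\oplus d)\subseteq M_2(A)$.
The projection $P:=1\oplus0$ is a multiplier of $B$.
By \ref{pgr:Facts}(d), there are positive contractions $p,q\in B$ and $r\in PBP$ with $pq=0$, $[p]\leq x$, $[r]\leq u$, and
\[
x'\ll[(p-\half)_+],\quad z'\ll[(q-\half)_+],\quad u'\ll[(r-\half)_+].
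\]
For $t\in B_+$ we have $[t^{1/2}(1-P)t^{1/2}]\leq v$, and so \ref{pgr:Facts}(c) gives
\begin{equation}
\label{eq:Compress}
[(t-\half)_+]\leq[(PtP-\half)_+]+v.
\end{equation}

Set $g:=q+r+1-P$ and $h:=p^{1/2}gp^{1/2}$.
Since $pq=0$, we have $[h]\leq u+v$.
Let $f(\tau):=\min\{25\tau,1\}$ and $p_0:=p^{1/2}(1-f(h))p^{1/2}$.
Then $0\leq p_0\leq p$, $[p-p_0]\leq u+v$, and
\[
\|g^{1/2}p_0^{1/2}\|^2=\|h(1-f(h))\|\leq\tfrac1{100}.
\]
As $q+r\leq g$ and $1-P\leq g$, the elements $a_1:=Pp_0P$ and $a_2:=P(q+r)P$ satisfy
\[
\|a_2^{1/2}a_1^{1/2}\|=\|(q+r)^{1/2}Pp_0^{1/2}\|\leq\tfrac{1+\sqrt2}{10}<\half.
\]
Set $s_0:=[(a_1-\half)_+]$ and $c_0:=[(a_2-\half)_+]$.
Then $s_0\leq x$, and $s_0+c_0\leq y$ by \eqref{eq:Orth}.
From \eqref{eq:Sum} and \eqref{eq:Compress} we get
\[
x'\ll s_0+u+2v,\quad z'\ll c_0+v,\andSep u'\ll c_0.
\]
Choose $s\ll s_0$ and $c'\ll c_0$ with $x'\leq s+u+2v$, $z'\leq c'+v$ and $u'\leq c'$.
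By (O5) there is $c\geq c'$ with $s+c\leq y\leq s_0+c\leq x+c$.
\end{proof}

\begin{dfn}
For $x,y\in\Cu(A)$, we write $x\lhd y$ if for every $x'\ll x$ there is $z$ with $x'+z\leq y$ and $x'\leq\infty z$.
\end{dfn}

Note that $x\lhd y$ implies $x\leq y$, and that $x\lhd y$ holds if $x'\lhd y$ for all $x'\ll x$.
We will use the following condition on an ideal $J\subseteq A$, which by \ref{pgr:Facts}(b) holds if $J$ has strict comparison:
\begin{equation}
\tag{W}
\text{if $u,c\in\Cu(J)$ satisfy $3\widehat{u}\leq\widehat{c}$, then $u\leq c$.}
\end{equation}

\begin{prp}
\label{prp:Remove}
Let $J$ be an ideal satisfying {\rm(W)} in a separable \ca{} $A$.
Let $\gamma\in(0,1)$, and let $N\geq18/(1-\gamma)$ be an integer.
Assume that $x,y,z\in\Cu(A)$ and $u\in\Cu(J)$ satisfy
\[
\widehat{x_J}\leq\gamma\widehat{y_J},\quad Nu\leq y,\quad x+z\leq y+\infty u,\andSep x\leq\infty(z+u).
\]
Then $x\lhd y$.
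\end{prp}
\begin{proof}
We first treat the case that $x+z\leq y+u$.
Let $x'\ll x$, and pick $x'\ll x''\ll x_1\ll x$.
Choose $z'\ll z_1\ll z$, $v\ll u$ and $M\in\NN$ such that
\[
x_1\leq M(z'+v)\andSep x_1+z_1\leq y+v.
\]
Lemma~\ref{prp:Exchange}, applied with $x''\ll x_1$, $z'\ll z_1$ and $v\ll u$, gives $s$ and $c$ with
\[
s+c\leq y\leq x_1+c,\quad x''\leq s+3u,\quad z'\leq c+v,\andSep v\leq c.
\]
Thus $x_1\leq3Mc$ and $y\leq(3M+1)c$.

Let $\lambda$ be a functional with $\lambda(c_J)<\infty$.
Then $\lambda(y_J)$ is finite, and $\lambda(y_J)\leq\gamma\lambda(y_J)+\lambda(c_J)$.
Since $Nu\leq y_J$, it follows that
\[
18\widehat{u}\leq(1-\gamma)\widehat{y_J}\leq\widehat{c_J}.
\]
By (W), we get $6u\leq c_J\leq c$.
Choose $t\ll3u$ with $x'\leq s+t$.
By \ref{pgr:Facts}(a), there is $d$ with $t+d\leq c\leq2d$.
Then $x'+d\leq s+c\leq y$ and $x'\leq\infty d$.
This shows that $x\lhd y$.

The hypotheses on $y$ are inherited by $y+ju$ for $j\in\NN$.
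Applying the first case to the elements way-below a given $x'\leq x$, we therefore obtain
\begin{equation}
\label{eq:Step}
x'\lhd y+(j+1)u\quad\Longrightarrow\quad x'\lhd y+ju.
\end{equation}
In the general case, let $x'\ll x$.
Choose $z'\ll z$ with $x'\leq\infty(z'+u)$, and then $j$ with $x'+z'\leq y+(j+1)u$.
The first case gives $x'\lhd y+ju$, and $j$ applications of \eqref{eq:Step} give $x'\lhd y$.
\end{proof}

As a first consequence, strict comparison can always be implemented with a large complement.

\begin{prp}
\label{prp:Room}
Let $A$ be a separable \ca{} with strict comparison.
If $x<_sy$ in $\Cu(A)$, then $x\lhd y$.
\end{prp}
\begin{proof}
Pick $\gamma\in(0,1)$ with $\widehat{x}\leq\gamma\widehat{y}$, and an integer $N\geq18/(1-\gamma)$.
Let $x'\ll x$.
Since $x\leq y$, there is $z$ with $x'+z\leq y\leq x+z$.
Let $I$ be the ideal generated by $z$.
Then $\pi_I(x)=\pi_I(y)$, so every functional on $\Cu(A/I)$ takes the value $0$ or $\infty$ at $\pi_I(y)$.
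Strict comparison in $A/I$ yields $Ny\leq_Iy$.
By \ref{pgr:Ideals}(b), there is $u$ with $Nu\leq y$ and $x'\leq u+\infty z$.
Proposition~\ref{prp:Remove}, with $J=A$, shows that $x'\lhd y$.
\end{proof}

%==========================================================================
\section{Lifting comparison and divisibility to extensions}
\label{sec:Ext}

Here we prove Theorems~\ref{thmA} and~\ref{thmB}.
We start by reducing to separable algebras, using the framework of \cite{PTV25}.

\begin{pgr}
\label{pgr:Sep}
A property of \ca{s} is \emph{separably determined} if it passes to inductive limits and if, in an algebra with the property, each separable subalgebra lies in a separable subalgebra with the property.
This holds for $m$-comparison and $n$-almost divisibility by \cite[Theorem~2.13, Propositions~3.4 and~3.6]{PTV25}.
The proof given there for divisibility applies equally to the Global Glimm Property; see also \cite[Section~3]{TV23}.
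Finite conjunctions of such properties are again separably determined.

Assume that $I$ and $A/I$ have separably determined properties $\mathcal{P}$ and $\mathcal{Q}$, and let $\pi\colon A\to A/I$ be the quotient map.
Starting from any separable $B_1\subseteq A$, choose separable subalgebras $B_1\subseteq B_2\subseteq\ldots$ of $A$, $I_j\subseteq I$ with $\mathcal{P}$, and $Q_j\subseteq A/I$ with $\mathcal{Q}$, such that
\[
B_j\cap I\subseteq I_j\subseteq B_{j+1}\andSep\pi(B_j)\subseteq Q_j\subseteq\pi(B_{j+1}).
\]
For $B:=\overline{\bigcup_jB_j}$, the ideal $B\cap I=\overline{\bigcup_jI_j}$ has $\mathcal{P}$, and the quotient $\pi(B)$ has $\mathcal{Q}$.
The algebra $A$ is the inductive limit of such subalgebras $B$.
To deduce a separably determined property of $A$, we may therefore assume that $A$ is separable.
\end{pgr}

The next result requires nothing of the quotient.

\begin{prp}
\label{prp:Relative}
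Let $A$ be a separable \ca, and let $I$ be an ideal with strict comparison and the Global Glimm Property.
Assume that $x,y\in\Cu(A)$ satisfy $\pi_I(x)\lhd\pi_I(y)$, and $\widehat{x_I}\leq\gamma\widehat{y_I}$ for some $\gamma\in(0,1)$.
Then $x\leq y$.
\end{prp}
\begin{proof}
Let $x''\ll x'\ll x$, and let $w$ be the largest element of $\Cu(I)$.
By assumption, there is $z_0$ with $x'+z_0\leq y+w$ and $x'\leq\infty z_0+w$.
We have $x\leq y+x_I\leq\infty y$.
Taking infima with $\infty y$, as in \ref{pgr:Ideals}(a), and setting $z:=z_0\wedge\infty y$, we get
\[
x'+z\leq y+\infty y_I\andSep x'\leq\infty(z+y_I).
\]
Hence there are $z'\ll z$ and $y'\ll y_I$ with $x''+z'\leq y+\infty y'$ and $x''\leq\infty(z'+y')$.
Let $N\geq18/(1-\gamma)$.
The Global Glimm Property gives $u\in\Cu(I)$ with $Nu\leq y_I$ and $y'\leq\infty u$.
Proposition~\ref{prp:Remove}, with $J=I$, shows that $x''\leq y$.
\end{proof}

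When the small element comes from the quotient, we need condition (W) for the whole algebra.
It follows from a variation on \cite[Lemma~4.1]{PTV25}.

\begin{lma}
\label{prp:W}
Let $I$ be an ideal in a separable \ca{} $A$.
If $I$ and $A/I$ have strict comparison, then $J=A$ satisfies {\rm(W)}.
\end{lma}
\begin{proof}
Assume that $3\widehat{u}\leq\widehat{c}$, and let $u''\ll u'\ll u$.
Strict comparison in $A/I$ gives $2u\leq_Ic$.
By \ref{pgr:Ideals}, there is $t$ with $2t\leq c$ and $u'\leq t+u_I$.
Choose $t'\ll t$ with $u''\leq t'+u_I$, and then $d$ with $t'+d\leq c\leq2d$.
Since $3\widehat{u_I}\leq\widehat{c_I}\leq2\widehat{d_I}$, strict comparison in $I$ gives $u_I\leq d$.
Thus $u''\leq t'+d\leq c$.
\end{proof}

\begin{thm}
\label{prp:CompExt}
Let $I$ be an ideal in a \ca{} $A$, and assume that $I$ or $A/I$ has the Global Glimm Property.
Then $A$ has strict comparison if and only if $I$ and $A/I$ do.
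\end{thm}
\begin{proof}
Only the backward implication needs proof, and by \ref{pgr:Sep} we may assume that $A$ is separable.
Let $x<_sy$ in $\Cu(A)$, and pick $\gamma\in(0,1)$ with $\widehat{x}\leq\gamma\widehat{y}$.
We have $x_I<_sy_I$ and $\pi_I(x)<_s\pi_I(y)$, so Proposition~\ref{prp:Room} gives
\[
x_I\lhd y_I\andSep\pi_I(x)\lhd\pi_I(y).
\]
If $I$ has the Global Glimm Property, then $x\leq y$ by Proposition~\ref{prp:Relative}.

Assume now that $A/I$ has the Global Glimm Property.
Let $x''\ll x'\ll x_1\ll x$ and $N\geq18/(1-\gamma)$.
Since $\pi_I(x_1)\ll\pi_I(y)$, there are $t$ and $M$ with $Nt\leq_Iy$ and $x_1\leq_IMt$.
Choose $t'\ll t$ with $x'\leq_IMt'$.
By \ref{pgr:Ideals}, there is $u$ with
\[
Nu\leq y\andSep x'\leq Mu+x_I.
\]
Pick $v\ll x_I$ with $x''\leq Mu+v$.
As $x_I\lhd y_I$, there is $z$ with $v+z\leq y$ and $v\leq\infty z$.
Then $x''+z\leq y+Mu$ and $x''\leq\infty(z+u)$.
By Lemma~\ref{prp:W}, we can apply Proposition~\ref{prp:Remove} with $J=A$, and we get $x''\leq y$.
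\end{proof}

For instance, the unitization of a pure \ca{} has strict comparison.
Our next aim is divisibility.

\begin{thm}
\label{prp:DivExt}
Let $I$ be a pure ideal in a \ca{} $A$, and let $n\in\NN$.
Then $A$ is $n$-almost divisible if and only if $A/I$ is.
\end{thm}
\begin{proof}
Again, it suffices to prove the backward implication for separable $A$.
Let $x'\ll x$ and $k\geq1$.
Set $M:=k+4$ and $K:=kM+1$, so that
\begin{equation}
\label{eq:Constants}
kM<K\andSep K+1<(k+1)(M-1).
\end{equation}
Pick $x'\ll x''\ll x$.
Dividing in $A/I$ and lifting by \ref{pgr:Ideals}(b), we find $z$ with $Kz\leq x$ and $x''\leq_I(K+1)(n+1)z$.
Choose $z_1\ll z_2\ll\ldots\ll z_{M+1}=z$ with
\[
x'\leq_I(K+1)(n+1)z_1.
\]
For $j=1,\ldots,M$, axiom (O5) gives $r_j$ with $Kz_j+r_j\leq x\leq Kz_{j+1}+r_j$.
Set $s:=z_1+\ldots+z_M$ and $r:=r_1+\ldots+r_M$.
Adding the left inequalities for $j\leq M$, and the right ones for $j\leq M-1$, we obtain
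\[
(M-1)x\leq Ks+r\leq Mx.
\]

Since $I$ is pure, there is $t\in\Cu(I)$ with $Kt\leq r_I\leq(K+1)t$.
(Under strict comparison, almost divisibility holds with $x'=x$; see \cite[Proposition~7.3.7]{APT18}.)
Set $y:=s+t$.
Then
\begin{equation}
\label{eq:OnIdeal}
Ky_I\leq Mx_I\andSep(M-1)x_I\leq(K+1)y_I.
\end{equation}
Modulo $I$, the element $y$ agrees with $s$, and $Mz_1\leq s\leq Mz$.
By \eqref{eq:Constants}, this gives
\[
ky+z\leq_Ix\andSep x'+z_1\leq_I(k+1)(n+1)y.
\]
As $ky\leq_I\infty z$ and $x'\leq_I\infty z_1$, it follows that
\[
\pi_I(ky)\lhd\pi_I(x)\andSep\pi_I(x')\lhd\pi_I\big((k+1)(n+1)y\big).
\]
By \eqref{eq:Constants} and \eqref{eq:OnIdeal}, Proposition~\ref{prp:Relative} applies to both pairs.
We conclude that $ky\leq x$ and $x'\leq(k+1)(n+1)y$.
\end{proof}

The proof uses comparison in the ideal, so it does not cover the symmetric situation.

\begin{qst}
Is $A$ almost divisible whenever $I$ is almost divisible and $A/I$ is pure?
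\end{qst}

%==========================================================================
\section{Strict comparison does not pass to all extensions}
\label{sec:Sphere}

In this section we answer \cite[Question~4.13]{PTV25}.
Over a four-dimensional space, the obstruction to strict comparison is a cohomology class of degree four.
Such classes vanish on open subsets of $\RR^4$, but not on $S^4$.

\begin{prp}
\label{prp:Cube}
The \ca{} $C([0,1]^4)$ has strict comparison.
\end{prp}
\begin{proof}
Set $X:=[0,1]^4$.
If $x'\ll x<_sy$, then there are $n$ and $a,b\in C(X,M_n)_+$ with $x'\leq[a]<_s[b]\leq y$.
Thus $\rank b(t)>\rank a(t)$ whenever $a(t)\neq0$.
It suffices to show that $(a-\varepsilon)_+\precsim b$ for each $\varepsilon>0$.

Let $E(t)\subseteq\CC^n$ be the spectral subspace of $a(t)$ for $[\varepsilon,\infty)$.
The function $r(t):=\dim E(t)$ is upper semicontinuous, and $s(t):=\rank b(t)$ is lower semicontinuous.
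Call $v\in C(X,M_n)$ \emph{good at $t$} if $b(t)v(t)$ is injective on $E(t)$.
Since $E(t)$ is the kernel of $(\varepsilon-a(t))_+$, the set
\[
\Omega:=\{(t,\xi):t\in X,\ \xi\in E(t),\ \|\xi\|=1\}
\]
is compact.
Hence the pairs $(t,v)$ such that $v$ is good at $t$ form an open set.

We first deal with the points where the ranks differ by one.
For $j=1,\ldots,n$, the set $F_j:=\{t:r(t)\geq j,\ s(t)\leq j+1\}$ is closed, and $r=j$ and $s=j+1$ on $F_j$.
These sets are thus pairwise disjoint.
Over $F_j$, the spaces $E(t)$ and the ranges of $b(t)$ form vector bundles of ranks $j$ and $j+1$, which extend to an open neighborhood $W\subseteq\RR^4$ of $F_j$.
The space of injective linear maps $\CC^j\to\CC^{j+1}$ is homotopy equivalent to $SU(j+1)$, and so it is $2$-connected.
The only obstruction to embedding the first bundle into the second therefore lies in $H^4(W;\pi_3(SU(j+1)))$.
This group vanishes, because $W$ is a $4$-manifold without compact components.
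Extending the embeddings by Tietze's theorem, we get $v_0\in C(X,M_n)$ that is good on $\bigcup_jF_j$.

Let $Z$ be the compact set of points where $v_0$ is not good, and let $t_0\in Z$.
Then $r_0:=r(t_0)\geq1$ and $s_0:=s(t_0)\geq r_0+2$.
On a small cube $Y$ that is a neighborhood of $t_0$ in $X$, the $r_0$ largest eigenvalues of $a(t)$ are separated from the others.
After shrinking $Y$, we thus find continuous maps $\alpha\colon Y\to M_{n,r_0}$ and $\beta\colon Y\to M_{s_0,n}$ such that $\alpha(t)$ is an isometry whose range contains $E(t)$, and $\beta(t)b(t)$ is surjective.
The linear map
\[
C(X,M_n)\to C(Y,M_{s_0,r_0}),\qquad v\mapsto\beta bv\alpha,
\]
is bounded and surjective, hence open.
The noninjective matrices in $M_{s_0,r_0}$ form a finite union of submanifolds of real codimension at least $2(s_0-r_0+1)\geq6$.
By transversality, the functions with injective values are dense in $C(Y,M_{s_0,r_0})$.
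It follows that the elements that are good on $Y$ form a dense, open subset of $C(X,M_n)$.

Cover $Z$ by the interiors of finitely many such cubes.
On the compact complement of these interiors, $v_0$ is good.
A suitable small perturbation $v$ of $v_0$ is then good on all of $X$.
By compactness of $\Omega$, there is $\delta>0$ with
\[
\delta(a-\varepsilon)_+^2\leq(a-\varepsilon)_+v^*b^2v(a-\varepsilon)_+,
\]
and so $(a-\varepsilon)_+\precsim b$.
\end{proof}

\begin{exa}
\label{exa:Sphere}
Consider the split extension $0\to C_0(\RR^4)\to C(S^4)\to\CC\to0$.
The quotient has strict comparison.
So does $C_0(\RR^4)$, being isomorphic to an ideal of $C([0,1]^4)$.
Let $p$ be a projection representing the quaternionic Hopf bundle over~$S^4$, which has complex rank two and nonzero Euler class.
This bundle has no nowhere vanishing section, so $[1]\not\leq[p]$.
However, $4[1]\leq3[p]$, because every bundle of rank six over $S^4$ has a trivial subbundle of rank four.
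Thus $C(S^4)$ does not have strict comparison.

In particular, the conclusion of $1$-comparison in \cite[Remark~4.12]{PTV25} is optimal for general extensions.
\end{exa}

%==========================================================================
\section{Pureness of multiplier algebras}
\label{sec:Mult}

In this section we show that any two hereditary subalgebras of a pure \ca{} contain large, almost orthogonal pieces (Proposition~\ref{prp:Separate}), and we deduce Theorem~\ref{thmD}.

The proof of Proposition~\ref{prp:Separate} follows the scheme used for purely infinite \ca{s} in \cite{OAI26a}.
From there we take the graph construction in Lemma~\ref{prp:Angle}, the use of products and iteration to improve the resulting estimate, and the idea of bringing in scaling elements.
The new step is Lemma~\ref{prp:Avoid}, which does not require pure infiniteness.

\begin{pgr}
\label{pgr:Supp}
For $a\in A$, let $\supp(a)$ be the open subset of the spectrum of $A$ formed by the irreducible representations $\pi$ with $\pi(a)\neq0$.
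We use the same notation for Cuntz classes, so that $x\leq\infty y$ if and only if $\supp(x)\subseteq\supp(y)$.
Compact sets are not assumed to be Hausdorff.
The sets $\{\pi:\|\pi(a)\|\geq\delta\}$ are compact for $\delta>0$.

We say that $a$ has \emph{norm one on $K$} if $\|\pi(a)\|=1$ for all $\pi\in K$.
If $K\subseteq\supp(a)$ is compact and $a\geq0$, then $\|\pi(a)\|$ is bounded away from zero on $K$.
Hence some positive contraction $f(a)$, with $f$ vanishing near $0$, has norm one on $K$.

For $a\in A_+$ and a self-adjoint element $h$ of the unitization, set
\[
w(a,h):=a(aha)_+a\in\Her(a).
\]
Writing $k:=(aha)_+^{1/2}$, we have $w(a,h)=(ak)(ak)^*$ and $(ak)^*h(ak)=k^4$.
It follows that $z^*hz\geq0$ for all $z\in\overline{w(a,h)A}$, and that $w(a,h)$ vanishes in a quotient if and only if $aha\leq0$ in that quotient.
\end{pgr}

\begin{lma}
\label{prp:Small}
Let $A$ be pure, let $a,b\in A_+$, let $K\subseteq\supp(a)\cap\supp(b)$ be compact, and let $N\geq1$.
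Then there is $d\in\Her(a)_+$ with $K\subseteq\supp(d)$ and $N[d]\ll[b]$.
\end{lma}
\begin{proof}
By compactness, there are $t''\ll t'\ll t$ with $K\subseteq\supp(t'')$ and $\supp(t)\subseteq\supp(a)\cap\supp(b)$.
Then $t'\leq M[a]$ and $t'\leq M[b]$ for some $M\geq1$.
Almost divisibility gives $u$ with $2MNu\leq t'$ and $t''\leq\infty u$.
By strict comparison, $Nu$ lies below $[a]$ and $[b]$.
Choose $u''\ll u'\ll u$ with $K\subseteq\supp(u'')$, and then $d\in\Her(a)_+$ with $u''\leq[d]\leq u'$.
\end{proof}

The next lemma is the scaling element construction of Blackadar and Cuntz \cite{BC82}.

\begin{lma}
\label{prp:Scaling}
If $a$ is a positive element of a \ca{} with $2[a]\ll[a]$, then $\Her(a)$ contains a projection $e$ with $\supp(e)=\supp(a)$.
\end{lma}
\begin{proof}
Pick $\varepsilon>0$ with $2[a]\leq[(a-\varepsilon)_+]$.
Let $t$ be a positive contraction, given by a function of $a$ vanishing near $0$, that acts as a unit on $(a-\varepsilon)_+$.
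By \ref{pgr:Facts}(d), there are $r_1,r_2\in\Her(a)$ with $r_i^*r_j=\delta_{ij}t$ and $tr_i=r_i$.
Then $v:=r_1+(1-t)^{1/2}$ is an isometry with $v^*r_2=0$.
The projection $e:=1-vv^*$ lies in $\Her(a)$ and satisfies $er_2=r_2$.
Hence $\supp(e)\supseteq\supp(t)=\supp(a)$.
\end{proof}

\begin{lma}
\label{prp:Avoid}
Let $A$ be pure, let $a\in A_+$, let $K\subseteq\supp(a)$ be compact, and let $b_1,b_2\in A$.
Then there are contractions $s_1,s_2\in\Her(a)$ such that no $\pi\in K$ satisfies both $\pi(s_1)=\pi(b_1)$ and $\pi(s_2)=\pi(b_2)$.
\end{lma}
\begin{proof}
By Lemma~\ref{prp:Small}, there are positive contractions $p_0,p\in\Her(a)$ with $pp_0=p_0$, $K\subseteq\supp(p_0)$ and $2[p]\ll[a]$.
Set $r:=b_1p^2b_1^*$ and $w:=w(a,\tfrac14-r)$, and let $J$ be the ideal generated by $w$.
We use $s_2$ for the representations that vanish on $J$, and $s_1$ for those that remain.

Denote images in $A/J$ by a bar.
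We have $\bar a^2\leq4\bar a\bar r\bar a$, and so $2[\bar a]\leq2[\bar p]\ll[\bar a]$.
Let $e\in\Her(\bar a)$ be a projection as in Lemma~\ref{prp:Scaling}, and set
\[
h:=e\operatorname{Re}(\bar b_2)e,\quad g:=(\half e-h)_+,\andSep K':=\{\pi:\|\pi(g)\|\geq\half\}.
\]
Applying Lemma~\ref{prp:Small} and \ref{pgr:Facts}(d) in $A/J$, we find orthogonal positive contractions $s,s'\in\Her(g)$ with the same support and with norm one on $K'$.

Suppose that $\pi(s)=\pi(\bar b_2)$ for some $\pi\in\supp(e)$.
Then $\pi(h)=\pi(s)$.
This operator has nonzero kernel in the range of $\pi(e)$: either it is zero, or it annihilates $\pi(s')\neq0$.
Thus $\pi\in K'$, and $\|\pi(s)\|=1$.
But $s\in\Her(g)$ implies $shs\leq\half s^2$, and so $\pi(s)^3\leq\half\pi(s)^2$, a contradiction.

Lift $s$ to a contraction $s_2\in\Her(a)$.
The set $K_1:=\{\pi\in K:\pi(s_2)=\pi(b_2)\}$ is closed in $K$, hence compact, and we have just shown that $K_1\subseteq\supp(w)$.
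By Lemma~\ref{prp:Small}, applied to $p_0$ and $w$, and by \ref{pgr:Facts}(d), there is a contraction $s_1\in\overline{wA}$ with $s_1^*s_1\in\Her(p_0)$ and with norm one on $K_1$.
Then
\[
s_1\in\Her(a),\quad s_1p=s_1,\andSep s_1^*rs_1\leq\tfrac14s_1^*s_1.
\]
If $\pi(s_1)=\pi(b_1)$ for some $\pi\in K_1$, then $\pi(r)=\pi(s_1s_1^*)$, and so $\pi(s_1^*s_1)^2\leq\tfrac14\pi(s_1^*s_1)$.
This contradicts $\|\pi(s_1)\|=1$.
\end{proof}

\begin{lma}
\label{prp:Angle}
Let $A$ be pure, let $a,b\in A_+$, let $K\subseteq\supp(a)$ and $L\subseteq\supp(b)$ be compact, and let $c\in A$ be a contraction.
Then there are positive contractions $p\in\Her(a)$ and $q\in\Her(b)$, with norm one on $K$ and on $L$ respectively, such that $\|pcq\|<1$.
\end{lma}
\begin{proof}
We may assume that $b$ is a contraction with norm one on $L$.
By Lemma~\ref{prp:Small} and \ref{pgr:Facts}(d), there are positive contractions $t_0,t_1,t_2$ and elements $r_0,r_1,r_2\in\overline{aA}$ such that $t_0$ has norm one on $K$, and
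\[
t_1t_0=t_0,\quad t_2t_1=t_1,\andSep r_i^*r_j=\delta_{ij}t_2.
\]
Set $y_0:=t_1r_0^*cb$ and $d:=y_0y_0^*\in\Her(t_1)$.
With $\varphi(\tau):=1/\max\{\tau,\tfrac14\}$, set
\[
y_i:=r_i^*cb\andSep b_i:=y_iy_0^*\varphi(d)\qquad(i=1,2).
\]
Apply Lemma~\ref{prp:Avoid} to $(d-\tfrac14)_+$, the set $\{\pi:\|\pi(d)\|\geq\tfrac13\}$, and $b_1,b_2$.
The resulting contractions satisfy $t_2s_i=s_i$ and $s_id\varphi(d)=s_i$.
For $z:=(r_0+r_1s_1+r_2s_2)t_0$, we have
\begin{equation}
\label{eq:Graph}
t_1r_0^*z=t_0,\quad r_i^*z=s_it_0\ \ (i=1,2),\andSep t_0^2\leq z^*z\leq3t_0^2.
\end{equation}
In particular, $p:=\min\{zz^*,1\}\in\Her(a)$ has norm one on $K$.

We claim that $\pi(b(1-c^*p^2c)b)\neq0$ for all $\pi\in L$.
Suppose otherwise, and suppress $\pi$ from the notation.
For each vector $\xi$ we have $\|pcb\xi\|=\|b\xi\|$.
Hence $\eta:=cb\xi$ satisfies $\|\eta\|=\|b\xi\|$ and $p\eta=\eta$, and so it lies in the closure of the range of $z$.
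By \eqref{eq:Graph},
\[
r_i^*\eta=s_it_1r_0^*\eta\andSep\|\eta\|^2\leq3\|t_1r_0^*\eta\|^2.
\]
In this representation we thus have $y_i=s_iy_0$ and $\|d\|\geq\tfrac13$.
But then $b_i=s_id\varphi(d)=s_i$ for $i=1,2$, contrary to the choice of $s_1$ and $s_2$.
This proves the claim.

The supports of $w_\delta:=w(b,1-\delta-c^*p^2c)$ increase as $\delta\in(0,1)$ decreases, and by the claim they cover $L$.
Fix $\delta$ with $L\subseteq\supp(w_\delta)$, and take a positive contraction $q\in\Her(w_\delta)$ with norm one on $L$.
Then $\|pcq\|^2\leq1-\delta$ by \ref{pgr:Supp}.
\end{proof}

\begin{prp}
\label{prp:Separate}
There is an integer $C\geq1$ with the following property.
Let $A$ be pure, let $a,b\in A_+$, and let $x\ll[a]$ and $y\ll[b]$.
Then there are $p\in\Her(a)_+$ and $q\in\Her(b)_+$ such that $x\ll C[p]$, $y\ll C[q]$, and $\|st\|\leq\tfrac14$ for all contractions $s\in\Her(p)$ and $t\in\Her(q)$.
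\end{prp}
\begin{proof}
For positive contractions $a$ and $p$, say that $p$ \emph{refines} $a$ if $p\in\Her(a)$ and $p$ has norm one on $\{\pi:\|\pi(a)\|=1\}$.
This relation is transitive.
For contractions $a,b,c$ with $a,b\geq0$, let $\rho(a,b,c)$ be the infimum of $\|pcq\|$ over all $p$ refining $a$ and $q$ refining $b$.
Let $\rho\in[0,1]$ be the supremum of these numbers over all such triples in all pure \ca{s}.
We show that $\rho=0$.

Choose triples $(a_n,b_n,c_n)$ in pure algebras $A_n$ with $\rho(a_n,b_n,c_n)\to\rho$.
They define a triple $(a,b,c)$ in the pure algebra $\prod_nA_n$.
Lemma~\ref{prp:Angle} gives refinements $p,q$ with $\|pcq\|<1$.
Their coordinates refine $a_n$ and $b_n$, and so $\rho\leq\|pcq\|<1$.

Next, take any triple $(a,b,c)$ and $\delta\in(0,1)$, and choose refinements $p,q$ with $\|pcq\|\leq\rho+\delta$.
Considering the triple
\[
\big(\delta^{-1}(p-1+\delta)_+,\ \delta^{-1}(q-1+\delta)_+,\ (\rho+\delta)^{-1}pcq\big),
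\]
we find refinements $p',q'$ of its first two entries with $\|p'pcqq'\|\leq(\rho+\delta)^2$.
They refine $a$ and $b$, and $\|p'p-p'\|$ and $\|qq'-q'\|$ are at most $\delta$.
Hence $\rho(a,b,c)\leq(\rho+\delta)^2+2\delta$.
It follows that $\rho\leq\rho^2$, and so $\rho=0$.

We now prove the statement with a constant that depends on the data.
Pick $\varepsilon>0$ with $x\ll[(a-\varepsilon)_+]$, and positive contractions $a_0,a_1\in C^*(a)$ such that $a_0$ acts as a unit on $(a-\varepsilon)_+$ and $a_1a_0=a_0$.
Choose $b_0,b_1$ in the same way.
Since $\rho(a_0,b_0,a_1b_1)=0$, there are refinements $p_0,q_0$ of $a_0,b_0$ with $\|p_0q_0\|\leq\tfrac1{16}$.
Set $p:=(p_0-\half)_+$ and $q:=(q_0-\half)_+$.
Contractions $s\in\Her(p)$ and $t\in\Her(q)$ factor as $s=s'p_0$ and $t=q_0t'$ with $\|s'\|,\|t'\|\leq2$, and so $\|st\|\leq\tfrac14$.
Further, $\supp((a-\varepsilon)_+)\subseteq\supp(p)$, so $x\ll C[p]$ for all large $C$.
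The same holds for $y$ and $q$.

Finally, suppose that for each $C$ there is a counterexample $(A_C,a_C,b_C,x_C,y_C)$.
By functional calculus, we may assume that $a_C$ and $b_C$ are contractions with $x_C\ll[(a_C-\half)_+]$ and $y_C\ll[(b_C-\half)_+]$.
Apply the previous paragraph in $\prod_CA_C$ to $a=(a_C)_C$, $b=(b_C)_C$, $x=[(a-\half)_+]$ and $y=[(b-\half)_+]$.
We obtain $p$, $q$ and a constant $C$, and the $C$-th coordinates of $p$ and $q$ give a contradiction.
\end{proof}

\begin{thm}
\label{prp:Mult}
A $\sigma$-unital \ca{} $A$ is pure if and only if $M(A)$ is pure.
\end{thm}
\begin{proof}
Pureness passes to ideals, so assume that $A$ is pure, and set $Q:=M(A)/A$.
We show that $Q$ has $1$-comparison and is $(C^2-1)$-almost divisible, with $C$ as in Proposition~\ref{prp:Separate}.
By \cite[Theorem~5.7]{APTV24}, a \ca{} with $m$-comparison and $n$-almost divisibility for some $m,n$ is pure.
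Hence $Q$ will be pure, and then so is $M(A)$, by Theorem~\ref{thmB}.
Both conditions can be checked on classes of positive elements in the algebras $M_l(Q)$.
Replacing $A$ by $M_l(A)$, we need only consider elements of $Q$.

Let $S\subseteq Q$ be a separable subalgebra, and let $T\subseteq M(A)$ be a countable set whose image is a dense subset of $S$.
Choose a quasicentral approximate unit $(e_n)_{n\geq1}$ of $A$, as in \cite{Arv77}, such that $e_{n+1}e_n=e_n$ and such that the elements $f_n:=(e_n-e_{n-1})^{1/2}$ satisfy $\sum_n\|f_nm-mf_n\|<\infty$ for all $m\in T$.
Here $e_n:=0$ for $n\leq0$.
Then $f_nf_{n'}=0$ for $|n-n'|\geq2$.
For $i=0,1$, strict summation embeds the pure algebra
\[
B_i:=\prod_{n\in i+2\ZZ}\Her(f_n)
\]
into $M(A)$.
Its image $D_i$ in $Q$ is pure.
Let $h_i\in D_i$ be the image of $\sum_{n\in i+2\ZZ}f_n^2$, so that $h_0+h_1=1$.
For $m\in T$ with image $\dot m$, both $h_i\dot m$ and $\dot mh_i$ equal the image of $\sum_{n\in i+2\ZZ}f_nmf_n$.
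Thus $h_i$ commutes with $S$, and $h_iS\subseteq D_i$.

\emph{Comparison.}
Let $a,b_0,b_1\in Q_+$ satisfy $[a]<_s[b_0],[b_1]$.
Choose $S$ to contain these elements, and such that the relations hold in $\Cu(S)$.
Multiplication by $h_i$ is a completely positive order zero map $S\to D_i$, so it preserves sums and order of Cuntz classes \cite{WZ09}.
Hence $[h_ia]<_s[h_ib_i]$ in $\Cu(D_i)$, and so $h_ia\precsim h_ib_i\leq b_i$.
We get $[a]\leq[h_0a]+[h_1a]\leq[b_0]+[b_1]$.

\emph{Divisibility.}
Let $a\in Q_+$, $\varepsilon>0$ and $k\geq1$.
Take $S=C^*(a)$, and lift $h_ia$ to a positive element $a_i\in B_i$.
Set $x_i:=[(a_i-\varepsilon)_+]\in\Cu(B_i)$.
The maps
\[
\iota(s):=(s_{2j})_{j\in\ZZ}\andSep\iota_\pm(t):=(t_{2j\pm1})_{j\in\ZZ}
\]
identify $B_0$ and $B_1$, respectively, with hereditary subalgebras of the pure algebra $\ell^\infty(\ZZ,A)$.
Proposition~\ref{prp:Separate}, applied to $\iota(a_0)$ and $\iota_+(a_1)$, gives $p_i'\in\Her(a_i)\subseteq B_i$ with $x_i\ll C[p_i']$.
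Pick $x_i'\ll[p_i']$ with $x_i\leq Cx_i'$, and apply the proposition again, to $\iota(p_0')$, $\iota_-(p_1')$ and the classes $x_i'$.
We obtain $p_i\in\Her(p_i')_+$ with $x_i\ll C^2[p_i]$, such that
\[
\|s_nt_{n\pm1}\|\leq\tfrac14\qquad(n\in2\ZZ)
\]
for all contractions $s\in\Her(p_0)$ and $t\in\Her(p_1)$.
By functional calculus, we may assume that $p_i$ is a contraction and that $x_i\ll C^2y_i$, where $y_i:=[(p_i-\half)_+]$.

Take $s=p_0^{1/2}$ and $t=p_1^{1/2}$.
In $M(A)$ we have
\[
st=\sum_{n\in2\ZZ}s_nt_{n+1}+\sum_{n\in2\ZZ}s_nt_{n-1}.
\]
Within each sum, the terms have pairwise orthogonal ranges and pairwise orthogonal supports.
Thus $\|st\|\leq\half$, and \eqref{eq:Orth} gives
\[
y_0+y_1\leq[p_0+p_1]\leq[a_0+a_1]\quad\text{in }\Cu(M(A)).
\]
Since $B_i$ is almost divisible, there is $z_i\in\Cu(B_i)$ with $kz_i\leq y_i$ and $x_i\leq C^2(k+1)z_i$.
By \ref{pgr:Facts}(c), we have $[(a_0+a_1-2\varepsilon)_+]\leq x_0+x_1$.
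As $a_0+a_1$ lifts $a$, the image $z\in\Cu(Q)$ of $z_0+z_1$ satisfies
\[
kz\leq[a]\andSep[(a-2\varepsilon)_+]\leq C^2(k+1)z.\qedhere
\]
\end{proof}

\begin{rmk}
The hypothesis of $\sigma$-unitality cannot be omitted.
Sakai \cite{Sak71} found hereditary subalgebras $A$ of a $\mathrm{II}_1$ factor with $M(A)/A\cong\CC$.
Such an algebra is pure, while $M(A)$ has a character and is therefore not pure.
\end{rmk}

\begin{exa}
For a unital \ca{} $A$, the stable multiplier algebra $M(A\otimes\Cpct)$ is pure if and only if $A$ is.
This extends \cite[Proposition~4.15(1)]{PTV25}, where $A$ is also assumed to be simple, separable and exact, with strict comparison and finitely many extremal traces.
In particular, for every discrete group $G$, the algebra $M(C^*_{\mathrm{red}}(G)\otimes\Cpct)$ is pure exactly when $C^*_{\mathrm{red}}(G)$ is.
\end{exa}

%==========================================================================
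\end{document}
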